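# A short proof that the pants graph in complexity three is relatively hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brock and Masur proved that the pants graph of a surface of complexity three is strongly hyperbolic relative to its products of Farey graphs. We deduce this from two facts: curve graphs are hyperbolic, and disjoint curves have nearby subsurface projections. The proof applies one elementary criterion twice. It uses no hierarchies, distance formula, bounded geodesic image theorem or Behrstock inequality. The same criterion gives their quasi-convexity theorem.

## 1. Introduction

### Conventions

Edges of graphs have length 1, points are vertices, and $N_r$ denotes the closed $r$-neighbourhood. For $\lambda\ge1$, a *$\lambda$-quasi-geodesic* is a sequence $q_0,\dots,q_n$ with
$$d(q_i,q_{i+1})\le\lambda,\qquad |i-j|\le\lambda\, d(q_i,q_j)+\lambda .$$
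Sampling turns any quasi-geodesic in the usual sense into such a sequence at bounded Hausdorff distance, so nothing is lost. A set $Z$ is *quasi-convex* if, for every $\lambda$, all $\lambda$-quasi-geodesics with endpoints in $Z$ lie in some $N_{M(\lambda)}(Z)$.

A connected graph is *strongly hyperbolic relative to* a family of subsets $\mathcal P$ if the following hold.

* **(R1)** For each $r$, the sets $N_r(A)\cap N_r(B)$, for distinct $A,B\in\mathcal P$, have uniformly bounded diameter.
* **(R2)** For each $\lambda$ there is $M$ such that, if $A\in\mathcal P$ and $d(x,y)\ge3\max\{d(x,A),d(y,A)\}$, then every $\lambda$-quasi-geodesic from $x$ to $y$ meets $N_M(A)$.
* **(R3)** For each $\lambda$ there are $M,M'$ such that every $\lambda$-quasi-geodesic triangle satisfies one of two alternatives. Either a ball of radius $M$ meets all three sides, or some $N_M(A)$ with $A\in\mathcal P$ meets all three sides and the two sides issuing from each corner first enter it at points at most $M'$ apart.

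This is Druţu's characterization [Dr] of asymptotically tree-graded spaces [DS], and it is the definition used in [BM]. There (R3) is stated without the ball alternative. We obtain that form too.

### The theorems

Let $S$ be a compact connected orientable surface of genus $g$ with $n$ boundary components. Its complexity is $\zeta(S)=3g-3+n$, and $P(S)$ denotes its pants graph. A curve $\gamma$ is *domain separating* if $S\setminus\gamma$ has two components, neither of which is a pair of pants. Let $X_\gamma\subset P(S)$ be spanned by the pants decompositions containing $\gamma$.

**Theorem A** ([BM, Theorem 1]). *If $\zeta(S)=3$, then $P(S)$ is strongly hyperbolic relative to the sets $X_\gamma$, where $\gamma$ ranges over the domain separating curves.*

For a Masur–Minsky hierarchy path $\rho$, let $X(\rho)$ be the union of $\rho$ and those $X_\gamma$ for which a component of $S\setminus\gamma$ is a component domain of $\rho$.

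**Theorem B** ([BM, Theorem 2]). *If $\zeta(S)=3$, then $X(\rho)$ is quasi-convex, with constants independent of $\rho$.*

By Brock's quasi-isometry [Br] and quasi-isometry invariance [DS, Theorem 5.1], Theorem A transfers to the Weil–Petersson metric.

### Previous proofs

Brock and Masur construct a contracting projection to $X(\rho)$, using hierarchies, time order and the distance formula of [MM2]. They deduce Theorem B and then Theorem A.

The simplest later proof of Theorem A that I know is Russell's [Ru]. Its last step is short, but it rests on two substantial results. One is that $P(S)$ is hierarchically hyperbolic, which packages the bounded geodesic image theorem, the Behrstock inequality, and the large links and uniqueness properties. The other is the main theorem of [Ru], that isolated orthogonality implies relative hyperbolicity. The generalizations in [RV] and [KKS] take the same route. Weber [We] uses hierarchies to estimate the hyperbolicity constant of the coned-off pants graph.

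### What is new

The contribution is the proof. It consists of the following criterion, proved from scratch in §2, and two applications of it in §3.

Let $X$ be a graph whose vertices and edges are covered by a family of nonempty connected subgraphs, called *pieces*. Each piece $A$ has its own path metric $d_A$. The *incidence graph* $\Gamma$ has a vertex for each vertex of $X$ and a vertex for each piece, with an edge from $x$ to $A$ when $x\in A$.

**Theorem C.** *Let $\mathcal P$ be a set of pieces. Suppose there are $\delta,K\ge1$ such that:*

* **(H1)** *$\Gamma$ is connected and $\delta$-hyperbolic;*
* **(H2)** *$(A,d_A)$ is $\delta$-hyperbolic for each piece $A\notin\mathcal P$;*
* **(H3)** *for each piece $A$ there is a map $\pi_A:X\to A$, equal to the identity on $A$, that sends every other piece to a set of $d_A$-diameter at most $K$.*

*Then the following hold.*

1. *$X$ is strongly hyperbolic relative to $\mathcal P$.*
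2. *If $\mathcal P=\emptyset$, then $X$ is hyperbolic.*
3. *Let $\rho$ be a $\lambda_0$-quasi-geodesic, and let $\mathcal Q\subset\mathcal P$ consist of pieces that meet $\rho$. Suppose $\operatorname{diam}\pi_A(\rho)\le E$ for all $A\in\mathcal P\setminus\mathcal Q$. Then $\rho\cup\bigcup\mathcal Q$ is quasi-convex, with constants depending only on $\delta,K,\lambda_0,E$.*

The first application passes from the curve graph to a graph of pairs of curves. The second passes from pairs to pants decompositions. Hierarchies enter only in the deduction of Theorem B, because its statement is about them.

Several ideas are borrowed. Adding one curve at a time is Hamenstädt's strategy for proving hyperbolicity of graphs of nonseparating multicurves [Ha]; compare also Brock–Farb [BF]. Lemma 1 is the usual angle argument for fine hyperbolic graphs [Bo1]. Lemma 3 is the "guessing geodesics" argument of [MS] and [Bo2, Proposition 3.1], applied to sets that need not be connected. These sets play the role of the transient sets in Sisto's relative version [Si]. None of these results is assumed.

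## 2. Proof of Theorem C

Take $\delta$ to be an integer such that each vertex on a side of a geodesic triangle is within $\delta$ of a vertex of the other two sides. The graph $X$ is connected, because $\Gamma$ and the pieces are. The symbols $d$ and $N_r$ always refer to $X$.

Every edge lies in a piece, so $\pi_A:X\to(A,d_A)$ is $K$-Lipschitz. In particular $d\le d_A\le Kd$ on $A$.

In §2.1 and §2.2, *near* and *bounded* refer to $d$, with constants depending only on $\delta$ and $K$. A set is near another set if it lies in a bounded neighbourhood of it.

### 2.1 Gates

For each piece $A$ and each vertex $u\ne A$ of $\Gamma$, choose a geodesic of $\Gamma$ from $u$ to $A$. Its penultimate vertex is the *gate* $g_A(u)\in A$. Note that $g_A(a)=a$ for $a\in A$.

**Lemma 1.** *Let $D=(4\delta+1)K$.*

(a) *If some geodesic of $\Gamma$ from $u$ to $v$ avoids the vertex $A$, then $d(g_A(u),g_A(v))\le D$.*

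(b) *The penultimate vertex of any geodesic from $u$ to $A$ is within $D$ of $g_A(u)$.*

*Proof.* Let $c$ be a geodesic from $u$ to $v$ avoiding $A$. Let $c_u,c_v$ be any geodesics from $u,v$ to $A$, with penultimate vertices $a,b$. We show that $d(a,b)\le D$. This gives (a), and taking $u=v$ gives (b).

It suffices to join $a$ to $b$ by a path in $\Gamma$ of length at most $8\delta+2$ that avoids $A$. Such a path visits at most $4\delta+1$ pieces, so applying $\pi_A$ gives $d_A(a,b)\le D$.

Let $u'$ be the vertex of $c_u$ at distance $\delta+1$ from $A$, or let $u'=u$ if $c_u$ is shorter than that. There is a path of length at most $\delta$ from $u'$ to $c\cup c_v$ that avoids $A$. This is trivial if $u'=u$. Otherwise hyperbolicity provides a path, and it is too short to reach $A$. Define $v'$ and a path from $v'$ to $c\cup c_u$ in the same way. Both paths end within $2\delta+1$ of $A$ in $\Gamma$.

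If the first path ends on $c_v$, go from $a$ along $c_u$ to $u'$, cross to $c_v$, and follow $c_v$ to $b$. This has length at most $4\delta$. The case where the second path ends on $c_u$ is symmetric.

Otherwise both paths end on $c$, at most $4\delta+2$ apart. Go from $a$ to $u'$, cross to $c$, follow $c$, cross to $v'$, and go to $b$. This has length at most $8\delta+2$. ∎

### 2.2 A thin family of sequences

For $a,b$ in a piece $A$, define a sequence from $a$ to $b$ by
$$T_A(a,b)=\begin{cases}\text{a geodesic of }(A,d_A)&\text{if }A\notin\mathcal P,\\ \text{the two-term sequence }(a,b)&\text{if }A\in\mathcal P.\end{cases}$$
In both cases, for $a,b,c\in A$,
$$T_A(a,b)\subset N_\delta\big(T_A(a,c)\cup T_A(c,b)\big),\qquad \operatorname{diam}T_A(a,b)\le d_A(a,b).\tag{1}$$
Hence moving $a$ and $b$ a bounded distance moves $T_A(a,b)$ a bounded Hausdorff distance. Extend the notation to all $x,y\in X$ by setting $T_A(x,y)=T_A(g_A(x),g_A(y))$.

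For $x,y\in X$, choose a geodesic $[x,y]=(x_0,A_1,x_1,\dots,A_m,x_m)$ of $\Gamma$ from $x$ to $y$. Let $T(x,y)$ be the concatenation of the sequences $T_{A_i}(x_{i-1},x_i)$, and put $T(x,x)=(x,x)$. Lemma 1 has two immediate consequences.

* **(F1)** If $A\notin[x,y]$, then $T_A(x,y)$ is bounded. If $A=A_i$, then $T_A(x,y)$ is at bounded Hausdorff distance from the part $T_{A_i}(x_{i-1},x_i)$ of $T(x,y)$.
* **(F2)** Two consecutive points of $T(x,y)$ are either at most 1 apart, or lie in some $A\in\mathcal P$, within $D$ of $g_A(x)$ and $g_A(y)$ respectively.

**Lemma 2.** *After enlarging $D$ in terms of $\delta$ and $K$, we have:*

(a) *if $x,y$ lie in a piece $A$, then $T(x,y)\subset N_K(T_A(x,y))$;*

(b) *$T(x,y)\subset N_D\big(T(x,z)\cup T(z,y)\big)$ for all $x,y,z\in X$.*

*Proof.* (a) If $x\ne y$, then $[x,y]=(x,B,y)$ for some piece $B$. Either $B=A$, or $d_B(x,y)\le K$ by (H3).

(b) Put $\Lambda=[x,z]\cup[z,y]$ and $U=T(x,z)\cup T(z,y)$.

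*Step 1. If a piece $A$ lies on $\Lambda$, then $T_A(x,y)$ is near $U$.* By (F1), each of $T_A(x,z)$ and $T_A(z,y)$ is either near $U$ or bounded, and at least one is near $U$. They share the point $g_A(z)$, so both are near $U$. Now apply (1).

*Step 2. Every vertex $a\in X$ of $[x,y]$ is near $U$.* For any piece $B$, one of the two segments into which $a$ divides $[x,y]$ avoids $B$. So, by Lemma 1(a),
$$g_B(a)\text{ is near }g_B(x)\text{ or }g_B(y).\tag{2}$$

Take a shortest path $c$ in $\Gamma$ from $a$ to $\Lambda$, ending at $w$. Its length is at most $\delta$. Let $B$ be a piece in the interior of $c$. Then $B\notin\Lambda$, so Lemma 1(a) shows that $g_B(x)$, $g_B(y)$ and $g_B(w)$ are all near $g_B(z)$. By (2), $g_B(a)$ is near $g_B(w)$. By Lemma 1(b), the two neighbours of $B$ on $c$ are near each other.

It follows that $a$ is near the last vertex $a'$ of $c$ that belongs to $X$. If $w\in X$, then $a'=w\in U$. If $w$ is a piece $B$, then $a'$ is near $g_B(a)$ by Lemma 1(b), and $g_B(a)$ is near $U$ by (2) and Step 1.

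*Step 3.* Consider a part $T_{A_i}(x_{i-1},x_i)$ of $T(x,y)$. If $A_i\in\Lambda$, it is near $U$ by Step 1 and (F1). Otherwise it is bounded, by (F1) and (1). It contains $x_i$, so it is near $U$ by Step 2. ∎

### 2.3 Quasi-geodesics

Fix $\lambda\ge1$. From now on, constants may also depend on $\lambda$.

**Lemma 3.** *There is $R_0$ such that $T(x,y)\subset N_{R_0}(q)$ for every $\lambda$-quasi-geodesic $q$ from $x$ to $y$.*

*Proof.* Write $q[i,j]$ for the subsequence $q_i,\dots,q_j$. If $u,v$ are adjacent, then $T(u,v)\subset N_{K+1}(u)$ by Lemma 2(a). So Lemma 2(b) gives a constant $C$ with $T(q_i,q_{i+1})\subset N_C(q_i)$. Bisecting repeatedly and using Lemma 2(b), we get
$$T(q_i,q_j)\subset N_{C+kD}(q[i,j])\quad\text{whenever }0\le j-i\le2^k.\tag{3}$$

Let $r$ be the maximum of $d(p,q[i,j])$ over all $i\le j$ and all $p\in T(q_i,q_j)$. We must bound $r$. Replacing $q$ by a subsegment, we may assume that $r=d(p,q)$ for some $p\in T(q_0,q_n)$.

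The ball $N_{r+2D}(p)$ meets $q$. Let $i$ be the index just before the first visit of $q$ to this ball, or $0$ if there is no such index. Let $j$ be the index just after the last visit, or $n$ if there is no such index. Then $d(q_i,q_j)\le2(r+2D+\lambda)$.

By Lemma 2(b), $p$ is within $2D$ of
$$T(q_0,q_i)\cup T(q_i,q_j)\cup T(q_j,q_n),$$
where we omit the first term if $i=0$ and the last if $j=n$. If $i>0$, then $q[0,i]$ misses the ball, and $T(q_0,q_i)\subset N_r(q[0,i])$ by the choice of $r$. So the first term is more than $2D$ from $p$. The same holds for the last term. Hence $p$ is within $2D$ of $T(q_i,q_j)$, and (3) gives
$$r\le 2D+C+D\left\lceil\log_2\big(2\lambda(r+2D+\lambda)+\lambda\big)\right\rceil .$$
This bounds $r$. ∎

Put $R=R_0+D$.

**Lemma 4.** *Let $A$ be a piece and $q$ a $\lambda$-quasi-geodesic from $x$ to $y$.*

(a) *Either $d(g_A(x),g_A(y))\le D$, or $q$ passes within $R$ of both gates.*

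(b) *$d(x,g_A(x))\le d(x,A)+R$.*

(c) *If $q$ meets $N_R(A)$ at most in $y$, then $d(y,g_A(x))\le d(y,A)+2R$.*

(d) *If $q$ misses $N_R(A)$, then $d(x,y)\le d(x,A)+d(y,A)+3R$.*

*Proof.* (a) If the gates are more than $D$ apart, Lemma 1 shows that $A\in[x,y]$ and that both gates are within $D$ of $T(x,y)$. Apply Lemma 3.

(b) Apply (a) to a geodesic from $x$ to a nearest point $a\in A$, recalling that $g_A(a)=a$.

(c) In the first case of (a), apply (b) to $y$. In the second case, the point of $q$ within $R$ of $g_A(x)$ must be $y$.

(d) Add (b) and (c). ∎

**Lemma 5.** *Let $q$ be a $\lambda$-quasi-geodesic from $x$ to $y$, and let $L\ge0$. Then $q$ lies in a neighbourhood, of radius depending only on $\delta,K,\lambda,L$, of*
$$T(x,y)\ \cup\ \bigcup\{A\in\mathcal P: d(g_A(x),g_A(y))>L\}.$$

*Proof.* Write $T(x,y)=(p_0,\dots,p_m)$. By Lemma 3, choose indices $t_k$ with $d(q_{t_k},p_k)\le R$, taking $t_0=0$ and $t_m=n$. The $t_k$ need not increase, but the segments of $q$ between $t_{k-1}$ and $t_k$ still cover $q$. Consider one such segment.

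If $d(p_{k-1},p_k)\le L+2D$, the segment has bounded length, so it stays a bounded distance from $p_k$.

Otherwise, by (F2), $p_{k-1}$ and $p_k$ lie in some $A\in\mathcal P$ with $d(g_A(x),g_A(y))>L$. The segment then begins and ends in $N_R(A)$. Each maximal portion of it outside $N_R(A)$ has its endpoints in $N_{R+\lambda}(A)$, and so has bounded length by Lemma 4(d). ∎

### 2.4 The three conclusions

**Part 1.** *(R1).* Suppose $x$ is within $r$ of $a\in A$ and of $b\in B$. Then $d(a,\pi_A(b))\le2Kr$. So $x$ is within $r+2Kr$ of the set $\pi_A(B)$, which has diameter at most $K$.

*(R2).* If the quasi-geodesic misses $N_R(A)$, Lemma 4(d) gives $d(x,y)\le\frac23d(x,y)+3R$. Then $d(x,A)\le\frac13d(x,y)\le3R$. So $M=3R$ works.

*(R3).* Let the corners be $x,y,z$. Let $p$ be the last term of $T(x,y)$ lying in $N_D(T(x,z))$. Let $p'$ be the next term, or $p'=p=y$ if there is none. By Lemma 2(b), $p'\in N_D(T(z,y))$. By Lemma 3, each side passes within $R$ of $p$ or $p'$. By (F2), all three sides therefore meet the ball $N_{R+1}(p)$, or all three meet $N_R(A)$ for some $A\in\mathcal P$.

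The entrance points are controlled by Lemma 4(c), applied to the initial segment of a side:

> $(*)$ For any piece $A$ and any $M\ge R$, a $\lambda$-quasi-geodesic from $x$ that meets $N_M(A)$ first does so within $M+2R$ of $g_A(x)$.

So we may take $M=R+1$ and $M'=2M+4R$.

**Part 2.** If $\mathcal P=\emptyset$, Lemmas 3 and 5 put every geodesic from $x$ to $y$ at bounded Hausdorff distance from $T(x,y)$. By Lemma 2(b), geodesic triangles are uniformly slim.

**Part 3.** Put $Z=\rho\cup\bigcup\mathcal Q$. We may assume $\lambda\ge\lambda_0$.

Let $A\in\mathcal P\setminus\mathcal Q$. If two points of $\rho$ have gates in $A$ more than $D$ apart, then $\rho$ passes within $R$ of both gates, by Lemma 4(a). Applying $\pi_A$ shows that the gates are at most $E+2KR$ apart. Also, $\operatorname{diam}g_A(B)\le D$ for each $B\in\mathcal Q$, by Lemma 1(a) applied to geodesics $(b,B,b')$. Since each such $B$ meets $\rho$,
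$$\operatorname{diam}g_A(Z)\le L:=E+2KR+2D .$$
By Lemma 5, a $\lambda$-quasi-geodesic between points $x,y\in Z$ thus lies in a bounded neighbourhood of $T(x,y)\cup Z$.

It remains to control $T(x,y)$. Choose $x'\in\rho$ that equals $x$ or shares a piece of $\mathcal Q$ with $x$, and choose $y'$ similarly. By Lemma 2(a), $T(x,x')$ and $T(y',y)$ lie in $N_K(Z)$. By Lemma 3, $T(x',y')\subset N_R(\rho)$. By Lemma 2(b), $T(x,y)\subset N_{2D+K+R}(Z)$. This proves Theorem C. ∎

## 3. The pants graph

Curves are essential, non-peripheral, simple, and taken up to isotopy. For a connected essential subsurface $Y$ with $\zeta(Y)\ge1$, let $\mathcal C(Y)$ be its curve graph. It is a Farey graph when $\zeta(Y)=1$. A curve *cuts* $Y$ if it cannot be isotoped off $Y$. We use two standard facts.

**Fact 1** ([MM1, Theorem 1.1]; see [HPW] for a short proof). *$\mathcal C(Y)$ is connected and hyperbolic.*

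**Fact 2** ([MM2, Lemmas 2.2 and 2.3]). *There is a constant $k$ with the following property. To each curve $\beta$ cutting $Y$ one can assign $\pi_Y(\beta)\in\mathcal C(Y)$, so that $\pi_Y(\beta)=\beta$ for $\beta\in\mathcal C(Y)$, and so that disjoint curves cutting $Y$ have images at most $k$ apart.*

Here $\pi_Y(\beta)$ is any one curve of the usual subsurface projection.

Now let $\zeta(S)=3$. Only finitely many topological types of $Y$ occur, so the constants are uniform. A *pair* is a set of two distinct disjoint curves. A curve or pair is *ordinary* if it includes no domain separating curve. The *domains* of a curve or pair $\sigma$ are the components of $S\setminus\sigma$ that are not pairs of pants. Their complexities sum to $3-|\sigma|$.

**Lemma 6.**

(a) *An ordinary curve or pair $\sigma$ has exactly one domain, and every curve not in $\sigma$ cuts it.*

(b) *A domain separating curve $\gamma$ has two domains, both of complexity one. Each is cut by every other domain separating curve, and by some curve of every pair not containing $\gamma$.*

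*Proof.* (a) A pair has one domain, of complexity 1. An ordinary curve has one domain, of complexity 2. Every curve of $\sigma$ borders the domain $Y$ of $\sigma$. Otherwise $\sigma$ would be a pair, and $Y$ would be a domain of complexity 1 of a single ordinary curve. So a curve that misses $Y$ is disjoint from $\sigma$. The other components of $S\setminus\sigma$ are pairs of pants, so that curve belongs to $\sigma$.

(b) The two domains $W,W'$ have positive complexities with sum 2. A curve $\beta\ne\gamma$ that misses $W$ lies in $\mathcal C(W')$. Any two distinct such curves intersect, which proves the claim about pairs. If such a $\beta$ separates $S$, then the side not containing $W$ is a component of $W'\setminus\beta$, hence a pair of pants. So $\beta$ is not domain separating. ∎

By (b), distinct domain separating curves intersect, so a pair contains at most one.

### 3.1 From curves to pairs

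Let $G$ be the graph whose vertices are the pairs, two being adjacent when their union is a pants decomposition. This is the 2-multicurve graph of [EF]. The next statement is also known through hierarchical hyperbolicity; see [KKS].

**Proposition 7.** *$G$ is connected and hyperbolic.*

*Proof.* Apply Theorem C with $\mathcal P=\emptyset$. For each curve $\alpha$, take as a piece the subgraph $G_\alpha$ spanned by the pairs containing $\alpha$. These cover $G$. The incidence graph is $\mathcal C(S)$ with each edge subdivided once, so (H1) holds by Fact 1.

If $\alpha$ is domain separating, then $G_\alpha$ is the complete bipartite graph on the curves of its two domains. It has diameter 2, so (H2) holds and any retraction satisfies (H3).

If $\alpha$ is ordinary with domain $Y$, then $G_\alpha\cong\mathcal C(Y)$, so (H2) holds by Fact 1. Given a pair $\tau$, choose $\beta\in\tau\setminus\{\alpha\}$ and send $\tau$ to $\{\alpha,\pi_Y(\beta)\}$. This is defined by Lemma 6(a), and it is the identity on $G_\alpha$. For $\alpha'\neq\alpha$, Fact 2 shows that it sends $G_{\alpha'}$ to within $k$ of $\{\alpha,\pi_Y(\alpha')\}$ in $G_\alpha$. So (H3) holds. ∎

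### 3.2 From pairs to pants decompositions

*Proof of Theorem A.* Let $\Sigma$ consist of the ordinary pairs and the domain separating curves. For $\sigma\in\Sigma$, take as a piece the subgraph $X_\sigma\subset P(S)$ spanned by the pants decompositions containing $\sigma$. It is the product of the Farey graphs of the domains of $\sigma$. Let $\mathcal P$ be the set of pieces $X_\gamma$ with $\gamma$ domain separating.

Each pair $\tau$ contains exactly one member $\sigma(\tau)$ of $\Sigma$. An elementary move fixes a pair, so the pieces cover $P(S)$.

*(H1).* Define $f:G\to\Gamma$ by $f(\tau)=X_{\sigma(\tau)}$. Its image is the set of all pieces, which is 1-dense in $\Gamma$. Adjacent pairs lie in a common pants decomposition, so $f$ is 2-Lipschitz and $\Gamma$ is connected.

Each fibre of $f$ is a single pair or some $G_\gamma$ with $\gamma$ domain separating, so it has diameter at most 2. If two distinct pieces share a pants decomposition $P$, they are the images of two pairs contained in $P$, and those pairs are adjacent. Hence
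$$d_G(\tau,\tau')\le\tfrac32\,d_\Gamma(f(\tau),f(\tau'))+2 .$$
So $f$ is a quasi-isometry. Since hyperbolicity is a quasi-isometry invariant of connected graphs, $\Gamma$ is hyperbolic by Proposition 7.

*(H2).* The pieces outside $\mathcal P$ are Farey graphs.

*(H3).* Fix $\sigma\in\Sigma$. Given a pants decomposition $P$, choose for each domain $Y$ of $\sigma$ a curve $\beta_Y\in P$ that cuts $Y$. Set
$$\pi_{X_\sigma}(P)=\sigma\cup\{\pi_Y(\beta_Y): Y\text{ a domain of }\sigma\}.$$
This is the identity on $X_\sigma$. Let $\sigma'\in\Sigma$ be different from $\sigma$. By Lemma 6, each domain $Y$ of $\sigma$ is cut by some $\beta'\in\sigma'$. Every $P\in X_{\sigma'}$ contains $\beta'$, so $\pi_Y(\beta_Y)$ is within $k$ of $\pi_Y(\beta')$. There are at most two domains, so the image of $X_{\sigma'}$ has diameter at most $4k$ in $X_\sigma$.

Theorem C(1) now gives (R1)–(R3).

Finally, the ball alternative in (R3) can be dropped. There are finitely many pants decompositions up to homeomorphism, so every point of $P(S)$ is uniformly close to some $X_\gamma$. After enlarging $M$, the ball lies in some $N_M(X_\gamma)$, and $(*)$ controls the entrance points. ∎

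*Proof of Theorem B.* We use three standard properties of a hierarchy path $\rho$, with constants depending only on $S$. They are due to Masur and Minsky [MM2].

1. The path $\rho$ is a uniform quasi-geodesic [BMM, Theorem 2.6(6)].
2. The non-peripheral boundary of each component domain is contained in some $\rho(t)$ [BMM, Theorem 2.6(1)].
3. If $\zeta(Y)\ge1$ and $Y$ is not a component domain, then the projection of $\rho$ to $\mathcal C(Y)$ has uniformly bounded diameter [Mo, Theorem 2.17(2) and (6)].

Let $\mathcal Q$ be the set of products $X_\gamma$ in the definition of $X(\rho)$. By property 2, each of them meets $\rho$. By property 3, $\pi_{X_\gamma}(\rho)$ has uniformly bounded diameter for every $X_\gamma\in\mathcal P\setminus\mathcal Q$. Together with property 1, these are the hypotheses of Theorem C(3). ∎

**Remark.** When $\zeta(S)=2$, a single application of Theorem C proves the Brock–Farb theorem [BF] that $P(S)$ is hyperbolic. The pieces are the Farey graphs $X_\alpha$, the incidence graph is the subdivided curve graph, and (H3) holds as in Proposition 7.
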